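\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
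\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{Counting failures of the integral Hasse principle on Markoff-type cubic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how often the surfaces $x^2+y^2+z^2+xyz=ax+by+cz+d$ fail the integral Hasse principle. For pencils through a fixed pair of conjugate lines we prove an asymptotic formula for the total number of failures. Up to height $T$ there are $(C+o(1))\,T/\sqrt{\log\log T}$ of them, where $C$ is explicit and is positive for infinitely many pencils. The Brauer--Manin obstruction explains only $O(T/\sqrt{\log T})$. We also prove the integral Hasse principle for almost all $(a,b,c,d)\in\Z^4$, and for almost all level surfaces of any ternary cubic polynomial which has reducible leading form and is smooth at infinity.
\end{abstract}

\section{Introduction}

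Let $\cU$ be an affine scheme of finite type over $\Z$ with generic fiber $U$, and put $\cU(\mathbf A_\Z)=U(\R)\times\prod_p\cU(\Z_p)$. We call $\cU$ a \emph{Hasse failure} if
$$\cU(\mathbf A_\Z)\neq\emptyset\qquad\text{and}\qquad\cU(\Z)=\emptyset.$$
By global reciprocity, $\cU(\Z)$ lies in the set $\cU(\mathbf A_\Z)^{\Br}$ of adelic points orthogonal to $\Br U$; see \cite{CTX09}. A failure is \emph{explained by the Brauer--Manin obstruction} if this set is empty.

For affine cubic surfaces, the failures which are explained in this way have been counted in several families \cite{LM21,LMU23}. Counting all failures is harder, because an upper bound requires integral points on nearly all the remaining surfaces. The standard test case is the family of \textbf{Markoff surfaces} $x^2+y^2+z^2-xyz=m$. Ghosh and Sarnak \cite{GS22} proved that its Hasse failures are infinite in number and have density zero, and their computations led them to the following prediction.

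\begin{conjecture}[{\cite[Conjecture 10.2]{GS22}}]\label{conj}
The number of Markoff surfaces with $0\le m\le M$ which are Hasse failures is asymptotic to $C_0M^\theta$, for some $C_0>0$ and $\frac12<\theta<1$.
\end{conjecture}

Loughran and Mitankin \cite{LM21} showed that the Brauer--Manin obstruction explains $\asymp\sqrt{M/\log M}$ failures, and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} found $\gg\sqrt{M/\log M}$ which it does not explain. In the other direction, Mishra \cite{Mis24} proved the upper bound $M/(\log M)^{2-\eps}$. The gap is almost $\sqrt M$.

Dao \cite{Dao24} took up these questions for the \textbf{Markoff-type cubic surfaces}
\begin{equation}\label{fricke}
x^2+y^2+z^2+xyz=ax+by+cz+d,
\end{equation}
which are the relative character varieties of the four-holed sphere. He computed their Brauer groups for general integral boundary traces and found individual Hasse failures by computer. He asked how many failures are explained by the Brauer--Manin obstruction and how many are not, and he expected the second kind to predominate.

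In this paper we count all the Hasse failures in an infinite class of pencils of surfaces \eqref{fricke}. Here is one case.

\begin{theorem}\label{thm:example}
The number of integers $|t|\le T$ for which
\begin{equation}\label{example}
x^2+y^2+z^2+xyz=t(x-6)+14y+2z+37
\end{equation}
is a Hasse failure is asymptotic to
$$\frac18\Bigg(\frac{\log(1+\sqrt2)}{e^{\gamma_E}\sqrt2}\prod_{p\equiv\pm3\ (\mathrm{mod}\ 8)}\Big(1-\frac1{p^2}\Big)\Bigg)^{1/2}\frac{T}{\sqrt{\log\log T}},$$
where $\gamma_E$ is Euler's constant. Only $O(\sqrt T)$ of these failures are explained by the Brauer--Manin obstruction.
\end{theorem}

We know of no earlier asymptotic formula for the total number of Hasse failures in a family of affine cubic surfaces having infinitely many of them. The general pencil that we treat is
\begin{equation}\label{pencil}
\cU_t:\quad x^2+y^2+z^2+xyz=t(x-\alpha)+by+cz+d_0,\qquad d_0=\alpha^2+\frac{b^2-\alpha bc+c^2}{\alpha^2-4}.
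\end{equation}
With this value of $d_0$, the plane $x=\alpha$ cuts every member in the same pair of conjugate lines. They meet at a rational point $(\alpha,y^*,z^*)$. If that point is integral there are no failures, so we exclude this case.

\begin{assumption}\label{ass}
The numbers $\alpha,b,c,d_0$ are integers, $|\alpha|\ge3$, $b\ne\pm c$, $(y^*,z^*)\notin\Z^2$, and
$$1+\frac{(b-c)^2}{4(\alpha-2)^3}-\frac{(b+c)^2}{4(\alpha+2)^3}\neq0.$$
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the number of integers $|t|\le T$ for which \eqref{pencil} is a Hasse failure is
$$(C+o(1))\frac{T}{\sqrt{\log\log T}},$$
where $C\ge0$ is the local density \eqref{constant}. The Brauer--Manin obstruction explains $O(T/\sqrt{\log T})$ of them. We have $C>0$ whenever $\alpha=6$, $b-c\equiv4\pmod 8$ and $b+c$ is a nonzero multiple of $16$.
\end{theorem}

So when $C>0$, almost all failures escape the Brauer--Manin obstruction, and the analogue of Conjecture \ref{conj} is false. Pencils in which only the constant term varies have fewer failures.

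\begin{theorem}\label{thm:almost}
Let $f\in\Z[x,y,z]$ be a cubic polynomial whose leading form is reducible over $\Q$. Suppose that the projective closure of $f=t$ is smooth for some $t$. Then there is $\eta>0$ such that $f=t$ is a Hasse failure for only $O(T/(\log T)^\eta)$ integers $|t|\le T$.

For $f=x^2+y^2+z^2+xyz-ax-by-cz$ the bound is uniform in $|a|,|b|,|c|\le\sqrt T$. In particular, \eqref{fricke} satisfies the integral Hasse principle for a proportion $1-o(1)$ of the integer quadruples with $|a|,|b|,|c|\le M^2$ and $|d|\le M^4$.
\end{theorem}

At the end of the introduction to \cite{GS22}, Ghosh and Sarnak announced a density one statement for a fixed polynomial with reducible leading form, under a different nondegeneracy hypothesis and without a rate. To our knowledge the proof has not appeared. Our results do not settle Conjecture \ref{conj}, and they do not give the corresponding count in the thin subfamily of \eqref{fricke} with four integral boundary traces; see Section 6.

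The proof of Theorem \ref{thm:main} identifies almost all the failures. For $t$ in certain congruence classes, reciprocity forces every integral point to pass through the point $(\alpha,y^*,z^*)$ modulo some prime $\ell$ of bad reduction which is inert in $\Q(\sqrt{\alpha^2-4})$. One expects about $(\log T)^2/\ell$ orbits of such points. We prove that $\ell=(\log T)^2$ is indeed the threshold for their existence. Above the threshold we combine reciprocity with Markoff descent, an idea due to \cite{GS22} and developed in \cite{LM21,CTWX20}. Below it we adapt the variance method of \cite{GS22}, which was made quantitative in \cite{Mis24} and in Wang's appendix to that paper. To reach the threshold we must recover both factors of $\log T$, uniformly in $\ell$. We do this by summing over ideals of the quadratic field, and by showing that different ideals rarely produce the same surface.

The paper is organized as follows. Section 2 describes the surfaces and their conic fibrations. Section 3 computes the Brauer group of almost every member of \eqref{pencil}, and Section 4 determines the resulting obstruction. Section 5 contains the counting arguments and the proofs of the three theorems. Section 6 compares the results with the open cases.

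\medskip
\textbf{Notation.} For a variety $U$ over $\Q$ we write $\overline U=U\times_\Q\overline\Q$ and $\Br_1U=\ker(\Br U\to\Br\overline U)$. We put $e(\beta)=e^{2\pi i\beta}$ and $e_q(n)=e(n/q)$, and $\tau$ is the divisor function. The valuation $\ord_p$ of a vector or matrix is the least valuation of its entries. The letter $\eps$ denotes an arbitrarily small positive number. Implied constants may depend on $\eps$ and on the family. The \emph{center} of a quadratic polynomial with nonsingular Hessian is its critical point, and the value there is its \emph{central value}. We often use the following form of the divisor bound: such a polynomial in two variables, with integer coefficients of size $T^{O(1)}$, takes each noncentral value at $O(T^\eps)$ integer points of size $T^{O(1)}$.

\section{Background}

\subsection{Markoff-type cubic surfaces}

The $\mathrm{SL}_2$-character variety of the four-holed sphere with boundary traces $k_1,\dots,k_4$ is the surface \eqref{fricke} with
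$$a=k_1k_2+k_3k_4,\quad b=k_1k_4+k_2k_3,\quad c=k_1k_3+k_2k_4,\quad d=4-\sum k_i^2-\prod k_i.$$
Every quadruple $(a,b,c,d)$ comes from complex traces \cite{CL09}. We require only that $a,b,c,d$ be integers. The integral points are preserved by the Vieta involution $x\mapsto a-yz-x$ and its two analogues. The projective closure is smooth at infinity, where it contains a triangle of lines $L_1,L_2,L_3$, given by $x=0$, $y=0$ and $z=0$.

\subsection{Conic fibrations}

Write $v=(y,z)$. All our families have the shape
$$\cU_t:\quad F_t:=f(x,v)-t\,g(x)=0,$$
where $f$ is a cubic polynomial over $\Z$ of degree two in $v$. There are three cases.
\begin{enumerate}
\item[(I)] $g=1$, and $f$ is a fixed polynomial as in Theorem \ref{thm:almost}. After a substitution in $\mathrm{GL}_3(\Z)$, its leading form is divisible by $x$.
\item[(II)] $g=1$ and $f=x^2+y^2+z^2+xyz-ax-by-cz$. Here all constants will be independent of $a,b,c$.
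\item[(III)] $g=x-\alpha$ and $f=x^2+y^2+z^2+xyz-by-cz-d_0$, under Assumption \ref{ass}.
\end{enumerate}
Since the degree is odd, there are always real points.

The quadratic part of $f(x,\cdot)$ is a binary form $q_x=q_0+xq_\infty$. Let $M_x$ be its Hessian and $D(x)=-\det M_x$ its discriminant. Smoothness along the line $x=0$ at infinity says that the resultant of $q_0$ and $q_\infty$ is nonzero. Hence $D$ is separable of degree $1$ or $2$, and for each $p$ the valuation $\ord_pM_x$ is bounded on $\Z_p$. When $g(x)D(x)\ne0$ we put
\begin{equation}\label{tx}
t_x(v):=\frac{f(x,v)}{g(x)}=\frac{q_x(v-v(x))}{g(x)}+\gamma(x),
\end{equation}
where $v(x)$ is the center and $\gamma(x)$ is the central value. We have $\gamma=G/D$ with $G\in\Z[x]$ of degree at most $5$. In cases (II) and (III), $D=x^2-4$ and $G$ is monic, of degree $4$ and $3$ respectively.

In case (III) we also use the notation
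$$Q=q_\alpha,\qquad D_0=\alpha^2-4,\qquad K=\Q(\sqrt{D_0}),\qquad v^*=v(\alpha)=(y^*,z^*),\qquad t^*=y^*z^*+2\alpha.$$
The field $K$ is real quadratic, $Q$ is a norm form from $K$, and $D_0v^*\in\Z^2$. The choice of $d_0$ gives $f(\alpha,v)=Q(v-v^*)$. So the equation of $\cU_t$ is
\begin{equation}\label{norm}
Q(v-v^*)=m_1m_2,\qquad m_1=x-\alpha,\quad m_2=t-yz-x-\alpha,
\end{equation}
and $\partial_xF_t=m_1-m_2$. Since $f(\alpha,v^*)=0$ and $f$ is monic in both $y$ and $z$, neither $y^*$ nor $z^*$ is an integer. A direct calculation gives
\begin{equation}\label{gamma}
\gamma(x)=x+\alpha-\frac{(b-c)^2}{4(\alpha-2)(x-2)}+\frac{(b+c)^2}{4(\alpha+2)(x+2)},\qquad\gamma(\alpha)=t^*.
\end{equation}
The last condition of Assumption \ref{ass} says that $\gamma'(\alpha)\neq0$.

\begin{lemma}\label{lem:delta}
The function $\gamma$ is nonconstant. There is a nonconstant $\Delta\in\Z[t]$ in the ideal of $\Z[t,x,y,z]$ generated by $F_t$, $\partial_xF_t$, $\partial_yF_t$ and $\partial_zF_t$. In case \textup{(II)}, the degree and leading coefficient of $\Delta$ can be taken independent of $a,b,c$.
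\end{lemma}

\begin{proof}
The first claim needs proof only in case (I). If $\gamma$ were a constant $t$, the centers would form a curve of singular points on $f=t$, and its closure would meet the plane at infinity. But the singular points at infinity do not depend on $t$, so there are none.

A singular point of a fiber is a critical point of $f/g$, or else we are in case (III), the point is $(\alpha,v^*)$ and $t=t^*$. So only finitely many fibers are singular, and the Nullstellensatz provides $\Delta$. In case (II), work over $\Z[\frac12][a,b,c]$ modulo the partial derivatives. Then $yz=a-2x$, $xz=b-2y$, $xy=c-2z$ and $2x^3=ax^2-(xy)(xz)$, and similarly for $y^3,z^3$. The quotient is therefore spanned by the monomials of degree at most two, so $f$ satisfies a monic equation in it. Clearing a power of $2$ gives $\Delta$.
\end{proof}

Fix a finite set of primes $S\supseteq\{2,3,5,7\}$ such that, modulo every $p\notin S$, the resultant of $q_0,q_\infty$ is nonzero, $D$ is separable of the same degree, and $G$ is not a constant multiple of $D$. In case (II) we take $S=\{2,3,5,7\}$. In case (III) we add to these four primes the divisors of $D_0$ and of the numerator of $\gamma'(\alpha)$.

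For $p\notin S$, say that $x$ is \emph{good for $k$ modulo $p$} if
$$g(x)D(x)\big(G(x)-kD(x)\big)\not\equiv0\pmod p.$$
This excludes at most $7$ classes. For such $x$, the conic $t_x(v)\equiv k$ is smooth and has $p\pm1$ points. In particular $\cU_t(\Z_p)\ne\emptyset$ for all $t$ and all $p\notin S$.

\section{The Brauer group of the pencil}

Throughout this section we are in case (III). Suppose that $U_t$ is smooth, and consider the quaternion algebra
$$\cA=(x-\alpha,\,D_0).$$
The divisor $x=\alpha$ has $\sqrt{D_0}$ in its function field, so $\cA\in\Br_1U_t$ by purity. The residue of $\cA$ along $L_2$ is the class of $D_0$, so $\cA$ is nonconstant. It is the analogue, for a rational degenerate fiber, of the generator found in \cite{Dao24}.

\begin{theorem}\label{thm:brauer}
For all but $O(\sqrt T)$ integers $|t|\le T$, the surface $U_t$ is smooth and $\Br U_t/\Br\Q$ has order two, with generator $\cA$.
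\end{theorem}

\subsection{Geometry of the degenerate fibers}

The conics $x=\text{const}$ on $U_t$ degenerate at $\alpha_1=\alpha$ and at the roots $\alpha_2,\alpha_3,\alpha_4$ of $G-tD$. Write $\alpha_i=\zeta_i+\zeta_i^{-1}$. The fiber over $\alpha_i$ consists of two lines $\ell_i^\pm$, defined over $\Q(\zeta_i)$, which meet $L_1$ at $y/z=-\zeta_i^{\pm1}$. Put $E=\Q(\zeta_1,\dots,\zeta_4)$ and $\Gamma=\mathrm{Gal}(E/\Q)$.

\begin{lemma}\label{lem:galois}
For all but $O(\sqrt T)$ integers $|t|\le T$ the following hold.
\begin{enumerate}
\item[\textup{(a)}] Some element of $\Gamma$ inverts $\zeta_1$, and $\Gamma$ is transitive on $\alpha_2,\alpha_3,\alpha_4$.
\item[\textup{(b)}] For any two of $\zeta_2,\zeta_3,\zeta_4$, some element of $\Gamma$ inverts them and fixes the other two $\zeta_i$.
\item[\textup{(c)}] $\zeta_2/\zeta_1$ is not a square in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
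A Galois group over $\Q(t)$ is preserved under all but $O(\sqrt T)$ integer specializations $|t|\le T$ \cite[Chapter 9]{Ser97}. So we may treat $t$ as an indeterminate. Then (a) holds because $D_0$ is not a square and $\gamma$ has degree three.

By \eqref{gamma}, $\gamma$ has simple poles at $\infty,2,-2$. Hence $t=\infty$ is unramified in $E_0=\overline\Q(t)(\alpha_2,\alpha_3,\alpha_4)$. At each place above it, $(\alpha_2,\alpha_3,\alpha_4)$ specializes to a permutation of $(\infty,2,-2)$, and $\alpha_i^2-4$ has odd valuation exactly when $\alpha_i$ specializes to $\pm2$. The inertia groups at infinity therefore give (b).

The derivative $\gamma'$ tends to infinities of opposite signs at $2$ and $-2$. So $\gamma$ has a point of ramification index two, and $E_0/\overline\Q(t)$ has group $S_3$. Thus there are places with specializations $(2,-2,\infty)$ and $(-2,2,\infty)$. Each $\alpha_i^2-4$ has the same valuation at these two places, whereas $\alpha_2+2$ has valuations $0$ and $1$. By Kummer theory $\alpha_2+2$ is not a square in $E_0(\zeta_2,\zeta_3,\zeta_4)$. Since $\zeta_2(\alpha_2+2)=(\zeta_2+1)^2$ and $\zeta_1$ is a constant, (c) follows.
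\end{proof}

For the rest of the section, $U=U_t$ is smooth and satisfies (a)--(c).

\subsection{The algebraic Brauer group}

By \cite[Proposition 2.2]{CTWX20}, the units on $\overline U$ are constant and $\Pi=\Pic\overline U$ is torsion free. So $\Br_1U/\Br\Q$ injects into $\mathrm H^1(\Gamma,\Pi)$.

Present the projective surface as a blow-up of the plane in such a way that $L_1=2h-E_1-\dots-E_5$. The lines meeting $L_1$ come in the five pairs $\{E_i,\,h-E_i-E_6\}$, and we may suppose that the fifth is $\{L_2,L_3\}$. Put $e_i=[\ell_i^+]=-[\ell_i^-]$. Taking the quotient by $L_1,L_2,L_3$, we find
$$\Pi=\Z e_1+\dots+\Z e_4+\Z\cdot\tfrac12(e_1+\dots+e_4),$$
and $\Gamma$ acts by signed permutations. (Compare \cite{TW26}, where the same lattice is used for generalized Markoff surfaces.)

By (a) and (b) there are no nonzero invariants in $\Pi\otimes\Q$, so $\mathrm H^1(\Gamma,\Pi)=(\Pi\otimes\Q/\Pi)^\Gamma$. Let $\xi=\sum\xi_ie_i$ represent an invariant class. By (b), $\xi_2,\xi_3,\xi_4\in\frac12\Z$. For every $\sigma\in\Gamma$, the last three coordinates of $\sigma\xi-\xi\in\Pi$ then have an integer sum, so all four coordinates are integers. Now (a) gives $\xi_1\in\frac12\Z$ and $\xi_2\equiv\xi_3\equiv\xi_4\pmod\Z$. Hence $\xi$ is congruent to $0$ or $\frac12e_1$ modulo $\Pi$. It follows that $\Br_1U/\Br\Q$ has order two and is generated by $\cA$.

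\subsection{The transcendental Brauer group}

We restrict Brauer classes to affine lines, as in \cite{CTW12,LM21,Dao24}. Let $V=L_1\setminus(L_2\cup L_3)\simeq\mathbb G_m$, with coordinate $u=y/z$. By \cite[Proposition 2.1]{CTWX20}, the residue along $L_1$ induces a Galois isomorphism
$$\Br\overline U\simeq\mathrm H^1(\overline V,\Q/\Z)\simeq\Q/\Z(-1).$$
The only nonzero invariant element is the class $(u)$ of the cover $\sqrt u$. So if $\mathcal B\in\Br U$ is not algebraic, its residue is $(u)$ plus a constant class.

The restriction of $\mathcal B$ to $\ell_i^+\cap U_E\simeq\mathbb A^1_E$ is constant, and $\ell_i^+$ meets $L_1$ transversally. By functoriality of residues \cite[Section 3.7]{CTS21}, the residue of $\mathcal B$ vanishes at the $E$-point $u=-\zeta_i$. Comparing $i=1$ and $i=2$ shows that $\zeta_2/\zeta_1$ is a square in $E$, contrary to (c). Thus $\Br U=\Br_1U$, and Theorem \ref{thm:brauer} is proved. \qed

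\section{The Brauer--Manin obstruction}

\subsection{Local points}

Suppose first that we are in case (III), and let $t\in\Z_p$ satisfy $\Delta(t)\ne0$. By \eqref{norm} we have $\cA=(m_1,D_0)=(m_2,D_0)$, so $\cA$ may be evaluated at a point using either $m_i$ which is nonzero there. If $D_0$ is a square in $\Q_p$, the invariant is always zero, as it is at the real place. Otherwise $Q$ is anisotropic, and $m_1,m_2$ cannot both vanish at a smooth point. The invariant is therefore locally constant as a function of $t$ and the point together. By the implicit function theorem and compactness, the set
$$I_p(t)=\{\inv_p\cA(P):P\in\cU_t(\Z_p)\}\subseteq\{0,\tfrac12\}$$
is a locally constant function of $t$ away from the zeros of $\Delta$.

The next lemma holds in all three cases. It moves a local point to a place where the conic fibration is well behaved.

\begin{lemma}\label{lem:move}
Let $p\in S$ and $\nu\ge1$. Suppose that $\ord_p\Delta(t)\le\nu$ and $P\in\cU_t(\Z_p)$. Then there is a point of $\cU_t(\Z_p)$ at which $\ord_p\nabla_vf$ and $\ord_pg$ are both $O(\nu)$. In case \textup{(III)} it can be chosen with the same invariant as $P$.
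\end{lemma}

\begin{proof}
Let $c_0$ bound $\ord_pM_x$, and put $r=\nu+c_0+3$. Suppose that $\ord_p\nabla_vf>r+c_0$ at $P=(x,v)$. Then $\ord_p\partial_xF_t\le\nu$ by Lemma \ref{lem:delta}. Choose $\xi\in\Z_p^2$ with $\ord_p(M_x\xi)\le c_0$, and put $v'=v+p^r\xi$. We have $p^{2r}\mid F_t(x,v')$, so Hensel's lemma gives a point $(x',v')$ with $x'\equiv x\pmod{p^{2r-\nu}}$. At this point $\nabla_vf$ has valuation $r+\ord_p(M_x\xi)\le r+c_0$. In case (III), one of $m_1,m_2$ has valuation at most $\nu$ at $P$, because $m_1-m_2=\partial_xF_t$. Its square class is unchanged, and hence so is the invariant.

We may now assume that $j=\ord_p\nabla_vf\le r+c_0$. It remains to treat case (III) with $\ord_p(x-\alpha)>2j+2$. By Hensel's lemma, over every $x'\equiv x\pmod{p^{2j+1}}$ there is a point with the same $j$. Choose $x'-\alpha$ of valuation $2j+1$ or $2j+2$, and in the square class of $x-\alpha$ if $x\neq\alpha$. If $x=\alpha$, then $v\ne v^*$ and $Q$ is isotropic, so all invariants vanish.
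\end{proof}

\subsection{The obstruction from the quaternion algebra}

We return to case (III).

\begin{lemma}\label{lem:inert}
Let $\ell\nmid2D_0$ be prime, and let $t\in\Z_\ell$ with $\Delta(t)\ne0$.
\begin{enumerate}
\item[\textup{(a)}] If $P\in\cU_t(\Z_\ell)$ has invariant $\frac12$, then $\ell$ is inert in $K$, and $P\equiv(\alpha,v^*)$ and $t\equiv t^*$ modulo $\ell$.
\item[\textup{(b)}] Suppose that $\ell$ is inert, $\gamma'(\alpha)\in\Z_\ell^\times$ and $t\equiv t^*\pmod\ell$. Let $x=\alpha+\ell m'$ with $m'\in\Z_\ell^\times$. Then $(t_x(v^*+\ell\xi)-t)/\ell$ lies in $\Z_\ell[\xi]$. For all $m'$ outside one class modulo $\ell$, its reduction defines a smooth conic with $\ell+1$ points. In particular $\frac12\in I_\ell(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the prime $\ell$ is inert and each nonzero $m_i$ has odd valuation. So $m_1\equiv m_2\equiv0$. Then \eqref{norm} gives $v\equiv v^*$, and $t\equiv t^*$ follows.

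In (b), integrality is clear from $t_x(v)=Q(v-v^*)/(x-\alpha)+yz+x+\alpha$. The reduction has the anisotropic quadratic part $Q/m'$, and its central value is $\gamma'(\alpha)m'+(t^*-t)/\ell$. This vanishes for only one class of $m'$.
\end{proof}

\begin{definition}
Let $\cF\subset\prod_{p\in S}\Z_p$ be the set of $(t_p)$ with all $\Delta(t_p)\neq0$ for which the sumset $\sum_{p\in S}I_p(t_p)$ equals $\{\frac12\}$. An integer $t$ is \emph{forced} if it lies in $\cF$. A \emph{nodal prime} of $t$ is a prime $\ell\notin S$, inert in $K$, with $t\equiv t^*\pmod\ell$. We write $\ell(t)$ for the least nodal prime, and $\ell(t)=\infty$ if there is none.
\end{definition}

The set $\cF$ is open and its boundary has measure zero. For $p\notin S$, a good value of $x$ gives a point with invariant $0$. Lemma \ref{lem:inert} and reciprocity now yield the following.

\begin{corollary}\label{cor:BM}
Suppose that $\Delta(t)\ne0$. Then $\cU_t$ has adelic points, none of them orthogonal to $\cA$, if and only if $t$ is forced and $\ell(t)=\infty$. If $t$ is forced, then $\cU_t(\mathbf A_\Z)\neq\emptyset$, and every integral point is congruent to $(\alpha,v^*)$ modulo some nodal prime.
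\end{corollary}

\begin{example}\label{ex}
Take $\alpha=6$, $b=8j+2h$ and $c=8j-2h$, with $h$ odd and $j\ne0$. Then $K=\Q(\sqrt2)$, $d_0=36+h^2-8j^2$, $v^*=(j-\frac h2,\,j+\frac h2)$ and $16\gamma'(6)=16+h^2-2j^2$. So Assumption \ref{ass} holds. Equations \eqref{norm} and \eqref{gamma} become
$$2(y+z-2j)^2-(y-z+h)^2=(x-6)(t-yz-x-6),\qquad\gamma(x)=x+6-\frac{h^2}{x-2}+\frac{8j^2}{x+2}.$$
We compute $I_2(t)$. If $x$ is even, then $y\not\equiv z\pmod 2$, the left side is $2$ modulo $4$, and so $t$ is odd.

Let $x$ be odd. Then $q_x$ is the unramified norm form over $\Z_2$, so by \eqref{tx} there is a point over $x$ exactly when $t-\gamma(x)$ is zero or has even valuation. The invariant is $\frac12$ if $(x-2)^2\equiv1\pmod{16}$, and $0$ if $(x-2)^2\equiv9\pmod{16}$. Moreover
$$\gamma(x)\equiv8+8j^2+(x-2)^2-h^2\pmod{16},\qquad\ord_2\gamma'(x)=1.$$
In particular $8\mid\gamma(x)$. Thus both invariants occur if $\ord_2t\in\{0,2\}$, and there are no points if $\ord_2t=1$. If $8\mid t$, every point has $\gamma(x)\equiv t\pmod{16}$, and Hensel's lemma gives an odd $x$ with $\gamma(x)=t$. We conclude that
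\begin{equation}\label{two}
I_2(t)=\{\tfrac12\}\iff t\equiv9+8j^2-h^2\pmod{16}.
\end{equation}
For odd $p$, the values $t=f(7,v)$ with $v\in\Z_p^2$ and $t\not\equiv t^*\pmod p$ form a set of positive measure. They have $I_p(t)=\{0\}$ by Lemma \ref{lem:inert}(a). Hence $\vol\cF>0$.
\end{example}

\section{Counting results}

\subsection{Quadratic equations in four variables}

We need Kloosterman's method with polynomial dependence on the coefficients. Estimates of this kind appear in \cite{GS22} and in Wang's appendix to \cite{Mis24}. We include a proof of the form that we use.

\begin{lemma}\label{lem:kloos}
Let $1\le H\le N^{1/10}$. Let $\Phi\in\Z[u_1,\dots,u_4]$ be quadratic, with nonsingular Hessian $A=O(H)$ and center $u^*$, and suppose that $0<|\Phi(u^*)|\le N^3$. Let $\omega$ be smooth, supported in $|u-u^*|\ll HN$, with derivatives of order $j\ge0$ bounded by $O_j((H/N)^j)$. Then
$$\sum_{u\in\Z^4,\ \Phi(u)=0}\omega(u)=\sigma_\infty\prod_p\sigma_p+O\big(H^{O(1)}N^{7/4+\eps}\big),$$
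where $\sigma_\infty=\int_\R\int_{\R^4}\omega\,e(\beta\Phi)\,du\,d\beta$ and $\sigma_p=\lim_jp^j\vol\{u\in\Z_p^4:p^j\mid\Phi(u)\}$.
\end{lemma}

\begin{proof}
Use the Farey dissection of order $\lfloor N\rfloor$, as in \cite[Chapter 20]{IK04}. Fix $q$ and $\beta$. The reduced residues $r$ for which $r/q+\beta$ lies on the arc about $r/q$ are those whose inverse $\bar r$ lies in a certain interval modulo $q$. There are none unless $|\beta|\ll1/(qN)$, and all occur if $|\beta|\le1/(2qN)$. Poisson summation gives
$$\sum_u\omega(u)\,e\big((r/q+\beta)\Phi(u)\big)=q^{-4}\sum_{h\in\Z^4}S_q(r,h)\,I(\beta,h/q),$$
where
$$S_q(r,h)=\sum_{u\bmod q}e_q(r\Phi(u)+h\cdot u),\qquad I(\beta,\xi)=\int\omega(u)\,e(\beta\Phi(u)-\xi\cdot u)\,du.$$
By integration by parts, the terms with $|h|>H^2N^\eps$ are negligible. Parseval's formula gives $|I|\le\beta^{-2}|\det A|^{-1/2}\|\widehat\omega\|_1$, and so
\begin{equation}\label{Ibound}
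I(\beta,\xi)\ll H^8\min(N^4,\beta^{-2}).
\end{equation}

Let $k_q$ be the maximum of $|\sum_{(r,q)=1}e_q(s\bar r)S_q(r,h)|$ over $h$ and $s$. Write $q=q_1q_2$, where $q_2$ is the largest divisor prime to $2\det A$. The sum factors accordingly. Squaring out shows that $|S_{q_1}|\le q_1^2|\det A|^{1/2}$. Modulo $q_2$ we complete the square, and obtain $\pm q_2^2$ times a root of unity times a Kloosterman sum. One argument of that sum is a unit multiple of the nonzero integer $n=2\det A\cdot\Phi(u^*)$. By Weil's bound,
$$k_q\ll H^2q^{5/2+\eps}q_1^{1/2}(q_2,n)^{1/2},$$
and therefore
\begin{equation}\label{Kbound}
\sum_{q\ge Y}q^{-4}k_q\ll H^2N^\eps Y^{-1/2+\eps}\qquad(Y\ge1).
\end{equation}
Completing the sum over $r$ costs a factor $\log N$. By \eqref{Ibound} and \eqref{Kbound}, the terms with $q>N^{1/2}$ or $|\beta|>N^{-7/4}$ are within the stated error. In the remaining range all $r$ occur, and the terms with $h\ne0$ are negligible by integration by parts. The terms with $h=0$ give the truncated singular series and integral, which we complete by \eqref{Ibound} and \eqref{Kbound}.
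\end{proof}

\subsection{A variance estimate}

In Sections 5.2--5.4 we work with a dyadic range $T\le\pm t\le2T$, where $T$ is large. This suffices for Theorem \ref{thm:almost} and Proposition \ref{prop:small}, since the values $|t|\le T/\log T$ may be discarded. In case (II) we accordingly allow $|a|,|b|,|c|\le\sqrt T\log T$.

Fix a smooth function $0\le\phi\le1$ which equals $1$ on $\pm[1,2]$ and is supported in $\pm[\frac12,3]$. Put
$$R=T^\delta,\qquad w=(\log T)^{1/2},$$
where $\delta>0$ is a sufficiently small constant. Exponents in $R^{O(1)}$ do not depend on $\delta$. For $R\le|x|\le R^3$ we have $\gamma(x)=o(T)$; in case (II) this follows from $\gamma=x^2-ax+(b^2-xbc+c^2)/(x^2-4)$. Let $W=\prod W_p\le R$ be a positive integer divisible by every prime $p\le w$, with $p$-part $W_p$. Fix a class $k$ modulo $W$.

\begin{definition}
Let $x$ be an integer with $R\le|x|\le R^3$. A \emph{sheet over $x$} consists of a quadratic polynomial $P\in\Z[u_1,u_2]$ and a smooth weight $0\le\omega\le1$ on $\R^2$ with the following properties.
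\begin{enumerate}
\item[(S1)] The Hessian of $P$ is nonsingular and has entries $R^{O(1)}$. The weight is supported within $R^{O(1)}\sqrt T$ of the center, and its derivatives of order $j$ are $O_j((R^{O(1)}/\sqrt T)^j)$.
\item[(S2)] The central value of $P$ is $\gamma(x)$. For $p\nmid W$, the quadratic part of $P$ is nonzero modulo $p$, and its discriminant has valuation $\ord_pD(x)$.
\item[(S3)] $P$ carries $\omega\,du$ to a constant multiple of $\phi(t/T)\,dt$. For $p\mid W$, the image under $P$ of Haar measure on $\Z_p^2$ has constant density on $k+W\Z_p$.
\end{enumerate}
The \emph{mass} of the sheet is the product of the constants in (S3).
\end{definition}

Suppose that we are given $R^{O(1)}$ sheets. Let $\mu_x$ be the total mass over $x$, and put $\lambda=\sum_x\mu_x$. For $t\equiv k\pmod W$, let $r_x(t)$ be the sum of $\sum_{P(u)=t}\omega(u)$ over the sheets over $x$. Put
$$r(t)=\sum_xr_x(t),\qquad\cD=\sum_x\ \sum_{t\equiv k\,(W)}r_x(t)^2.$$

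\begin{proposition}\label{prop:variance}
Suppose that $\lambda>0$, that $\cL\ge1$, and that
\begin{equation}\label{spread}
\sum_{x\equiv x_0\,(d)}\mu_x\le\cL\lambda\Big(\frac{\tau(d)^2}{d}+R^{-1/10}\Big)
\end{equation}
for all $x_0$ and all $d$ prime to $W$. Then the number of $t\equiv k\pmod W$ with $T\le\pm t\le2T$ and $r(t)=0$ is
$$\ll\frac{T\cL^2}{W\sqrt w}+\frac{\cD+T^{9/10}}{\lambda^2}.$$
\end{proposition}

\begin{proof}
The number in question is at most $\mathcal V/\lambda^2$, where $\mathcal V=\sum_{t\equiv k}(r(t)-\lambda\phi(t/T))^2$. Put $J=(T/W)\int\phi^2$. By Poisson summation and (S3),
$$\sum_{t\equiv k}\phi(t/T)^2=J+O(1),\qquad\sum_{t\equiv k}r(t)\phi(t/T)=\lambda J+O(R^{O(1)}).$$
Since $\gamma$ has degree at most $5$, the pairs $x,x'$ with $\gamma(x)=\gamma(x')$ contribute at most $5\cD$ to $\sum r(t)^2$.

Now take two sheets, of masses $\mu,\mu'$, over integers with $\gamma(x)\ne\gamma(x')$. Split the variables into classes modulo $W$, and apply Lemma \ref{lem:kloos} to $P(u)-P'(u')$ with $N=\sqrt T$. By (S3), the real density and the densities at $p\mid W$ combine to $\mu\mu'J$. So the pair contributes
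$$\mu\mu'J\,\mathfrak S+O(R^{O(1)}T^{7/8+\eps}),\qquad\mathfrak S=\prod_{p\nmid W}\sigma_p.$$
Summing over these pairs, we obtain for small $\delta$
\begin{equation}\label{V}
\mathcal V\le5\cD+J\sum\mu\mu'(\mathfrak S-1)+O(T^{9/10}).
\end{equation}

Let $p\nmid W$ and $\nu=\ord_pD(x)$. Diagonalizing and using (S2), we find for $p\nmid s$ that
$$\Big|\int_{\Z_p^2}e\big(sP(u)/p^j\big)\,du\Big|\le p^{-j/2}\min\big(1,p^{(\nu-j)/2}\big).$$
With $\nu'=\ord_pD(x')$, it follows that $\sigma_p\le1+\min(\nu,\nu')+O(p^{-1/2})$. If $p$ does not divide the nonzero integer
$$\mathcal N(x,x')=D(x)D(x')\big(G(x)D(x')-G(x')D(x)\big),$$
then completing the squares gives $\sigma_p=1\pm p^{-2}$. Hence, for a constant $c_1$,
$$\mathfrak S\le\big(1+O(w^{-1})\big)\sum_{d_1,d_2}\tau(d_1d_2)^{c_1}d_2^{-1/2}.$$
Here $d_1$ divides both $D(x)$ and $D(x')$, $d_2$ is a squarefree divisor of $\mathcal N(x,x')$, and $d_1,d_2,W$ are pairwise coprime.

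We sum this against $\mu_x\mu_{x'}$. Each pair $x,x'$ has $O(T^\eps)$ terms, so those with $d_2>R^{1/20}$ contribute $O(\lambda^2T^\eps R^{-1/40})$. If $d_1>R^{1/20}$, then for fixed $x'$ there are $O(T^\eps)$ choices of $d_1$ and of $x$ modulo $d_1$. By \eqref{spread} these terms contribute $O(\cL\lambda^2T^\eps R^{-1/20})$.

In the remaining terms $d=d_1d_2\le R^{1/10}$. Modulo each $p\nmid W$, the polynomial $D$ is separable and $\mathcal N$ is a nonzero polynomial of bounded degree. So $(x,x')$ lies in at most $\tau(d)^{O(1)}d_2$ classes modulo $d$. All prime factors of $d$ exceed $w$, so by \eqref{spread} the terms with $d>1$ contribute
$$\ll\cL^2\lambda^2\sum_{d_1d_2>1}\frac{\tau(d_1d_2)^{O(1)}}{d_1^2\,d_2^{3/2}}\ll\frac{\cL^2\lambda^2}{\sqrt w}.$$
Inserting these bounds in \eqref{V} completes the proof.
\end{proof}

\subsection{Local conditions and the proof of Theorem \ref{thm:almost}}

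The following preparation applies in all three cases. Put $B=(\log T)^\kappa$, where $\kappa>0$ is a small constant. We write $B^{O(1)}$ for a quantity between two fixed powers of $B$, with exponents independent of $\kappa$. This absorbs powers of $\log\log T$.

Call $t$ \emph{regular} if $p^{\ord_p\Delta(t)}\le B$ for all $p\in S$. Factoring $\Delta$ over $\overline\Q_p$ shows that all but $O(TB^{-1/\deg\Delta})$ integers $|t|\le2T$ are regular. By Lemma \ref{lem:move} there are integers $s_p\ge1$, independent of $t$ and with $p^{s_p}=B^{O(1)}$, such that for regular $t$ any $\Z_p$-point can be replaced by a point $(x_p,v_p)$ with
$$j:=\ord_p\nabla_vf(x_p,v_p)<s_p,\qquad j':=\ord_pg(x_p)<s_p.$$
In case (III) the invariant is unchanged. Put $W_p=p^{2s_p+1}$ for $p\in S$, and $W_p=p$ for the other primes $p\le w$. Then $W=T^{o(1)}$.

Let $t\equiv k\pmod W$, $p\in S$ and $x\equiv x_p\pmod{W_p}$. Then $g(x)/g(x_p)$ is the square of a unit. The linear part of $t_x(v_p+p^{s_p}u)-t$ has valuation $s_p+j-j'\in[1,2s_p]$, and the constant and quadratic parts have larger valuation. So $t_x(v_p+p^{s_p}u)$ lies in $\Z_p[u]$, and it carries Haar measure to the uniform measure on a ball containing $k+W\Z_p$. This gives (S3) at $p$, with constant $B^{O(1)}$. If $p\le w$ is not in $S$ and $x$ is good for $k$ modulo $p$, then $t_x$ satisfies (S3) at $p$ with constant $1\pm1/p$.

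\begin{proof}[Proof of Theorem \ref{thm:almost}]
Consider a class $k$ which contains a regular, everywhere locally soluble integer, and choose points $(x_p,v_p)$ for that integer. We use the integers $R\le|x|\le R^2$ of one sign which satisfy the conditions above at all $p\le w$. They form a union of classes modulo $W$ of density $B^{O(1)}$. We choose the sign so that $q_x$ is indefinite, or else is definite with the sign of $t$.

Choose linear coordinates $\xi_1,\xi_2$ centered at $v(x)$ in which $q_x$ is $\pm(\xi_1^2+\xi_2^2)$ or $\xi_1\xi_2$. The change of coordinates and its inverse can be taken to have entries $R^{O(1)}$. If $\deg D=2$, then $q_x/x$ tends to a nondegenerate form, and we can also arrange that $|\xi|\asymp|x|^{1/2}|v-v(x)|$. Fix a smooth nonzero function $0\le\psi\le1$ supported in $[-\frac15,\frac15]$. In the definite case let $\omega=\phi(t_x/T)$. In the indefinite case let $\omega=\phi(t_x/T)\psi(\log|\xi_1/\xi_2|)$ for $\xi_1>0$, and $\omega=0$ elsewhere.

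Restrict $t_x$ and $\omega$ to the lattice coset defined by $v\equiv v_p\pmod{p^{s_p}}$ for $p\in S$. This is a sheet of mass $B^{O(1)}|D(x)|^{-1/2}$. Put $\lambda_0=\sum_{R\le|x|\le R^2}|D(x)|^{-1/2}$, so that $\lambda_0\asymp\log T$ if $\deg D=2$, and $\lambda_0\asymp R$ if $\deg D=1$. Then $\lambda=B^{O(1)}\lambda_0$, and \eqref{spread} holds with $\cL=B^{O(1)}$.

The sum of $\cD$ over all classes $k$ is at most $\sum_x\mathcal C_x$, where $\mathcal C_x$ counts the pairs $v,v'\in\Z^2$ in the support of $\omega$ with $f(x,v)=f(x,v')$. If $\deg D=1$, the divisor bound gives $\sum\mathcal C_x\ll T^{1+\eps}\lambda_0$.

Suppose that $\deg D=2$, and put $N=\sqrt{T/|x|}$. There are $O(N^2)$ pairs with $v=v'$. Otherwise write $v-v'=ih$ with $h$ primitive and $1\le i\ll N/|h|$. For fixed $i$ and $h$, the point $v$ lies on a line with normal vector $M_xh$. If $\rho(h)$ is the greatest common divisor of the entries of $M_xh$, we get
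$$\mathcal C_x\ll N^2+\sum_{i,h}\Big(1+\frac{N\rho(h)}{|x||h|}\Big)\ll N^2+\frac{N^2}{|x|}\sum_{|h|\ll N}\frac{\rho(h)}{|h|^2}.$$
Now $\rho(h)$ divides both $D(x)$ and $\mathcal J(h)$, where $\mathcal J$ is the Jacobian of $q_0$ and $q_\infty$. This quadratic form is nondegenerate, because their resultant is nonzero. Its at most four primitive zeros contribute $O(|x|)$ to the last sum. For each $\rho\mid D(x)$, the divisor bound shows that there are $O(T^\eps H^2/\rho)$ vectors with $|h|\le H$ and $\rho\mid\mathcal J(h)\neq0$. So the other terms contribute $O(T^\eps)$. Hence $\mathcal C_x\ll T/|x|$ and $\sum\mathcal C_x\ll T\lambda_0$.

If $r(t)>0$, then $\cU_t(\Z)\ne\emptyset$. Summing Proposition \ref{prop:variance} over $k$, we find that the number of Hasse failures in the dyadic range is
$$\ll TB^{-1/\deg\Delta}+TB^{O(1)}\big(w^{-1/2}+(\log T)^{-1}\big).$$
It remains to take $\kappa$ small.
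\end{proof}

\subsection{Small nodal primes}

From now on we are in case (III). Here we shall need many sheets over each $x$, and the next lemma shows that they rarely take a common value.

\begin{lemma}\label{lem:collide}
Let $R\le x\le R^3$, $m=x-\alpha$ and $\sqrt T\le N\le T$. The number of pairs $v\ne v'$ in $\Z^2$, of size $O(N)$, with $f(x,v)=f(x,v')$ and $m\mid f(\alpha,v)$ is $O(T^\eps N^2/x^2)$.
\end{lemma}

\begin{proof}
Write $v-v'=ih$ with $i\ge1$ and $h$ primitive, and put $h^\perp=(-h_2,h_1)$. The equation $f(x,v)=f(x,v')$ says that
\begin{equation}\label{perp}
M_x(v+v')-2(b,c)=jh^\perp
\end{equation}
for some integer $j$. The triple $(h,i,j)$ determines the pair. Adding and subtracting the two coordinates of \eqref{perp} gives
\begin{equation}\label{cong}
j(h_1-h_2)\equiv-2(b+c)\pmod{x+2},\qquad j(h_1+h_2)\equiv2(b-c)\pmod{x-2}.
\end{equation}
The right sides are fixed and nonzero. So $h$ confines $j$ to $O(1)$ classes modulo $x^2-4$, and $j$ confines $h$ to a set of classes modulo $x^2-4$ of density $O(x^{-2})$.

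Modulo $m$, equation \eqref{perp} reads $2M_\alpha v-2(b,c)\equiv iM_\alpha h+jh^\perp$. Apply the form $u_1^2-\alpha u_1u_2+u_2^2$ to both sides. The result is
$$-4D_0f(\alpha,v)\equiv(j^2-D_0i^2)\,Q(h)\pmod m.$$
Thus $m=n_1n_2$ with $n_1\mid Q(h)$ and $n_2\mid j^2-D_0i^2$. Fix this factorization and a dyadic range $|h|\asymp H\ll N$. Then $i\ll N/H$ and $|j|\ll xN/H$. For given $i$, the condition modulo $n_2$ confines $j$ to $O(T^\eps(i,n_2))$ classes, and $(i,n_2)$ is $O(T^\eps)$ on average over $i$. Note also that $m$, $x-2$ and $x+2$ have bounded common factors.

Suppose that $H\le\sqrt N$. By the divisor bound there are $O(T^\eps H^2/n_1)$ choices of $h$. The range of $j$ is longer than $n_2x^2$, so each $h$ admits $O(T^\eps(N/H)^2/(xn_2))$ pairs $(i,j)$.

Suppose that $H>\sqrt N$. The range of $j$ has length $\gg x\gg n_2$, so there are $O(T^\eps x(N/H)^2/n_2)$ pairs $(i,j)$. The form $Q$ has $O(n_1^{1+\eps})$ zeros modulo $n_1$, and $H>n_1x^2$. So each pair admits $O(T^\eps H^2/(n_1x^2))$ vectors $h$.

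In both cases the total is $O(T^\eps N^2/(xm))$.
\end{proof}

Let $\chi$ be the quadratic character of $K$, and let $r_K(n)=\sum_{a\mid n}\chi(a)$ be the number of ideals of norm $n$. The conductor of $\chi$ divides $W$.

\begin{lemma}\label{lem:ideals}
If $(d,W)=1$, then
$$\sum_{n\le Y,\ n\equiv n_0\,(d)}r_K(n)\ll\frac{\tau(d)^2Y}{d}+\sqrt Y.$$
If $(n_0,W)=1$ and $\chi(n_0)=1$, then
$$\sum_{n\le Y,\ n\equiv n_0\,(W)}r_K(n)=\frac{2Y}{W}L(1,\chi)\prod_{p\mid W}\Big(1-\frac{\chi(p)}p\Big)+O(\sqrt Y).$$
\end{lemma}

\begin{proof}
We use the hyperbola method. Sums of $\chi$ over progressions of modulus dividing $d$ are bounded, so the divisors $a>\sqrt Y$ contribute $O(\sqrt Y)$ to the first sum. The others contribute $(Y/d)\sum\chi(a)(a,d)/a+O(\sqrt Y)$, summed over $a\le\sqrt Y$ with $(a,d)\mid n_0$. By M\"obius inversion in $(a,d)$, this sum over $a$ is $O(\tau(d)^2)$.

In the second sum $\chi(n)=1$, so $r_K(n)=2\sum_{a\mid n,\,a<\sqrt n}\chi(a)$, up to $O(1)$ when $n$ is a square. The total is $(2/W)\sum\chi(a)(Y/a-a)+O(\sqrt Y)$, summed over $a<\sqrt Y$ prime to $W$. Partial summation gives the claim.
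\end{proof}

\begin{proposition}\label{prop:small}
Let $0<\vartheta<1$. There is $\eta>0$ such that all but $O(T/(\log T)^\eta)$ of the Hasse failures with $|t|\le T$ are forced and satisfy $\ell(t)>(\log T)^{2-\vartheta}$.
\end{proposition}

\begin{proof}
We work in a dyadic range and discard the integers which are not regular. To a Hasse failure $t$ we attach $\ell=1$ if $t$ is not forced, and $\ell=\ell(t)$ if it is. We must count the failures with $\ell\le2(\log T)^{2-\vartheta}$. Fix $\ell$. If $\ell>1$, modify $W$ by putting $W_\ell=\ell^2$. The failures attached to $\ell$ lie in at most $W/\ell$ classes modulo $W$.

Fix such a class $k$ and such a failure in it. For $p\in S$ choose points $(x_p,v_p)$ as in Section 5.3, with invariants summing to $0$ if $\ell=1$ and to $\frac12$ if $\ell>1$.

\medskip
\emph{The values of $x$.} Put $m_S=\prod_{p\in S}p^{\ord_p(x_p-\alpha)}$, and take
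$$x=\alpha+m,\qquad m=m_S\,\ell\,n,\qquad2R\le n\le R^2.$$
We require that $x\equiv x_p\pmod{W_p}$ for $p\in S$, and that $x$ be good for $k$ modulo the other primes $p\le w$ different from $\ell$. If $\ell>1$, we require that $m/\ell$ be a unit modulo $\ell$ outside the class excluded in Lemma \ref{lem:inert}(b). The integers $n$ so obtained form a union of classes modulo $W$, prime to $W$, of density $B^{O(1)}$.

For $p\in S$, the integer $m$ lies in the square class of $x_p-\alpha$. Hilbert reciprocity for $(m,D_0)$, together with our choice of invariants, gives $\chi(\ell n)=\chi(\ell)$. Hence $\chi(n)=1$ for all these $n$.

\medskip
\emph{The sheets.} For $p\notin S$, the map $(y,z)\mapsto y+\zeta_1z$ identifies $\Z_p^2$ with $\mathcal O_K\otimes\Z_p$, and it identifies $Q$ with the norm. For each ideal $\fa$ of norm $n$, let $\Lambda_\fa$ be the set of $v\in\Z^2$ satisfying
$$v\equiv v_p\ (\mathrm{mod}\ p^{s_p})\ \text{ for }p\in S,\qquad v\equiv v^*\ (\mathrm{mod}\ \ell),\qquad v-v^*\in\fa\otimes\Z_p\ \text{ for }p\mid n.$$
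This is a coset of a lattice of index $B^{O(1)}\ell^2n$. Parametrize it by a basis in Hermite normal form, and let $P$ be the resulting restriction of
$$t_x(v)=Q(v-v^*)/m+yz+x+\alpha.$$
The coefficients of $P$ are integral at $p\in S$ by Section 5.3, and at all other primes by this formula. For $p\nmid W$ the discriminant of $P$ is a unit multiple of $D(x)$. It is a unit when $p\mid n$, because then $D(x)\equiv D_0\pmod p$. This proves (S2). If $\ell>1$, Lemma \ref{lem:inert}(b) gives (S3) at $\ell$ with constant $\ell+1$.

Write $x=\zeta+\zeta^{-1}$ with $\zeta>1$, and $v-v(x)=(y',z')$. Put $\xi_1=y'+z'/\zeta$ and $\xi_2=z'+y'/\zeta$. Then $t_x=(\zeta/m)\xi_1\xi_2+\gamma(x)$, and $\zeta\asymp m$. Take
$$\omega=\phi(t_x/T)\,\psi\Big(\frac{\log|\xi_1/\xi_2|}{\log R}\Big)\quad\text{for }\xi_1>0,$$
and $\omega=0$ elsewhere. This weight satisfies (S1) and is supported in $|v|\ll R^{1/10}\sqrt T$. The image of $\omega\,dv$ under $t_x$ is $\phi(t/T)\,dt$ times a constant of order $\log R$.

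We have constructed $r_K(n)$ sheets over $x$, all of the same mass, and
$$\mu_x=B^{O(1)}\,\frac{r_K(n)\log T}{\ell n}.$$
By Lemma \ref{lem:ideals} and partial summation, \eqref{spread} holds with $\cL=B^{O(1)}$, and
\begin{equation}\label{lambda}
\lambda=B^{O(1)}\,\frac{(\log T)^2}{\ell}.
\end{equation}

\medskip
\emph{The diagonal.} The sum $\sum_tr_x(t)^2$ is a weighted count of pairs $(\fa,v)$, $(\fa',v')$ with $t_x(v)=t_x(v')\equiv k\pmod W$. By Lemma \ref{lem:collide}, the pairs with $v\ne v'$ contribute
$$\ll\sum_{x\ge R}T^{1+\eps}R^{1/5}x^{-2}\ll TR^{-1/2}$$
to $\cD$. If $v=v'$, then $v$ lies in $\Lambda_\fa\cap\Lambda_{\fa'}$, which has index $[\fa:\fa\cap\fa']$ in $\Lambda_\fa$. For fixed $\fa$,
$$\sum_{\fa'}\frac1{[\fa:\fa\cap\fa']}\le\prod_{p\mid n}\Big(1+\frac2{p-1}\Big)\ll(\log\log T)^2.$$
By Poisson summation these pairs contribute $O((T/W)\mu_x(\log\log T)^2)$ for each $x$. Altogether $\cD\ll(T/W)\lambda(\log\log T)^2$.

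\medskip
\emph{Conclusion.} Proposition \ref{prop:variance} and \eqref{lambda} show that the number of Hasse failures attached to $\ell$ is
$$\ll\frac T\ell\,B^{O(1)}\big(w^{-1/2}+(\log T)^{-\vartheta}\big).$$
We sum over $\ell$ and take $\kappa$ small in terms of $\vartheta$.
\end{proof}

\subsection{Markoff descent and large nodal primes}

The following is a special case of Markoff descent; compare \cite[Lemma 4.4]{Wha20}.

\begin{lemma}\label{lem:descent}
There is a constant $C_1$ with the following property. If $|t|\le T$ and $(x,y,z)$ minimizes $|x|+|y|+|z|$ on $\cU_t(\Z)$, then $\min(|x|,|y|,|z|)\le C_1$ or $|yz|\le C_1T$.
\end{lemma}

\begin{proof}
Suppose that neither inequality holds. Let $u$ be a coordinate of largest absolute value, and let $\pi$ be the product of the other two. The squares of those two, and the right side of \eqref{pencil}, are $O(|xyz|/C_1)$. Hence $u+\pi=O(|\pi|/C_1)$. The coefficient of $u$ on the right side is also $O(|\pi|/C_1)$. So the Vieta involution replaces $u$ by a number of size $O(|\pi|/C_1)$. For large $C_1$ this contradicts minimality.
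\end{proof}

\begin{proposition}\label{prop:large}
Let $0<\vartheta<1$. All but $O(T/(\log T)^\vartheta)$ of the forced integers $|t|\le T$ with $\ell(t)>(\log T)^{2+\vartheta}$ are Hasse failures.
\end{proposition}

\begin{proof}
Suppose that such a surface has an integral point, and take a minimal one. Put $Y=D_0(y-y^*)$ and $Z=D_0(z-z^*)$. These integers are nonzero, and by \eqref{norm} the number $x-\alpha$ is a divisor of $Q(Y,Z)\ne0$. By Corollary \ref{cor:BM}, some prime $\ell>(\log T)^{2+\vartheta}$ divides $x-\alpha$, $Y$ and $Z$. So all three coordinates are large, and Lemma \ref{lem:descent} gives $|YZ|\ll T$. The point determines $t$. Hence the number of such $t$ is
\begin{equation}\label{large}
\ll\sum_{\ell>(\log T)^{2+\vartheta}}\ \sum_{0<|YZ|\ll T/\ell^2}\tau(|Q(Y,Z)|).
\end{equation}

We claim that $\sum_{0<|YZ|\le N}\tau(|Q(Y,Z)|)\ll N(\log2N)^2$. Since $\sum\tau(j^2)/j^2$ converges, we may assume that $Y$ and $Z$ are coprime, and by symmetry that $|Y|\le|Z|$. It is enough to count the divisors $d\le|Q(Y,Z)|^{1/2}\ll N/|Y|$. Let $\rho(d)$ be the number of roots of $u^2+\alpha u+1$ modulo $d$. For given $Y$ and $d$ there are $O(\rho(d)N/(d|Y|))$ values of $Z$. The polynomial is irreducible, so $\sum_{d\ll N}\rho(d)/d\ll\log2N$. Summing over $Y$ proves the claim.

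Thus \eqref{large} is $\ll T(\log T)^2\sum_\ell\ell^{-2}\ll T/(\log T)^\vartheta$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V(Y)$ be the product of $1-1/\ell$ over the inert primes $\ell\le Y$ outside $S$. By Mertens' theorem, $V(Y)\sqrt{\log Y}$ has a positive limit. Define
\begin{equation}\label{constant}
C=\sqrt2\,\vol(\cF)\lim_{Y\to\infty}V(Y)\sqrt{\log Y}.
\end{equation}
Take $Y=(\log T)^{2\pm\vartheta}$. Since the boundary of $\cF$ has measure zero, we can approximate $\cF$ from inside and outside by finite unions of residue classes. We apply the fundamental lemma of the sieve \cite[Chapter 6]{IK04} in each class. It follows that the number of forced $|t|\le T$ with $\ell(t)>Y$ is
$$\big(\vol(\cF)+o(1)\big)\,2T\,V(Y)=\Big(C\sqrt{\frac2{2\pm\vartheta}}+o(1)\Big)\frac T{\sqrt{\log\log T}}.$$
By Propositions \ref{prop:small} and \ref{prop:large}, the number of Hasse failures lies between these two counts, up to $O(T/(\log T)^\eta)$ for some $\eta>0$. Letting $\vartheta\to0$ gives the asymptotic formula.

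By Theorem \ref{thm:brauer} and Corollary \ref{cor:BM}, all but $O(\sqrt T)$ of the failures explained by the Brauer--Manin obstruction have $\ell(t)=\infty$. An upper bound sieve shows that there are $O(T\,V(T))=O(T/\sqrt{\log T})$ such $t$. The positivity of $C$ in the stated cases is Example \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
This is Example \ref{ex} with $h=3$ and $j=1$. Here $t^*=43/4$, $\gamma'(6)=23/16$ and $S=\{2,3,5,7,23\}$. For every odd $p$, the point
$$x=-2,\qquad y=z=(8t-33)/16$$
lies in $\cU_t(\Z_p)$ and has invariant $0$. By \eqref{two} and Lemma \ref{lem:inert}, $t$ is therefore forced exactly when $t\equiv8\pmod{16}$ and $4t-43$ is prime to $15$, apart from the zeros of $\Delta$. Hence
$$C=\frac{\sqrt2}{16}\lim_{Y\to\infty}\sqrt{\log Y}\prod_{\ell\le Y}\Big(1-\frac1\ell\Big),$$
where $\ell$ runs over the primes congruent to $\pm3$ modulo $8$. With the same convention,
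$$\prod_{\ell\le Y}\Big(1-\frac1\ell\Big)^2=2\prod_{p\le Y}\frac{1-1/p}{1-\chi(p)/p}\ \prod_{\ell\le Y}\Big(1-\frac1{\ell^2}\Big).$$
Mertens' theorem and the value $L(1,\chi)=\log(1+\sqrt2)/\sqrt2$ give the stated constant.

Finally, a forced $t$ has $4t-43\equiv5\pmod8$. So $4t-43$ has a prime factor congruent to $\pm3$ modulo $8$, which is a nodal prime. By Corollary \ref{cor:BM}, $\cA$ never obstructs the integral Hasse principle in this pencil. Theorem \ref{thm:brauer} completes the proof.
\end{proof}

\section{Further remarks}

\subsection{Comparison with Markoff surfaces}

Propositions \ref{prop:small} and \ref{prop:large} show that, in the pencils \eqref{pencil}, solubility almost always depends on the size of the least nodal prime. The class $\cA$ detects only whether such a prime exists. This accounts for the difference between $T/\sqrt{\log\log T}$ and $T/\sqrt{\log T}$.

The asymptotic formula is accessible because the failures of this kind outnumber the exceptional set in the variance estimate. For Markoff surfaces, the failures known to come from reciprocity lie in finitely many quadratic sequences of values of $m$ \cite{GS22,LM21,CTWX20}. They are far fewer than the exceptions which the variance method leaves, so our argument does not decide Conjecture \ref{conj}.

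\subsection{Integral boundary traces}

In terms of the boundary traces, $x^2-4$ times the central value of the conic over $x$ on \eqref{fricke} is
$$(x^2-k_1k_2x+k_1^2+k_2^2-4)(x^2-k_3k_4x+k_3^2+k_4^2-4).$$
This is quadratic in each $k_i$, whereas our pencils are linear in $t$. A variance estimate over $k\in\Z^4$, which is the family studied in \cite{Dao24}, would lead to a pair of quadratic equations in six variables in place of Lemma \ref{lem:kloos}. We have no asymptotic formula for that system, and we do not know whether the integral Hasse principle holds for almost all $k\in\Z^4$.

\end{document}
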